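\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\opt}{\textsc{opt}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Partitioning a Polygon Into Small Pieces by Slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abrahamsen and Rasmussen [SODA, 2025] gave constant-factor approximation algorithms for cutting a simple polygon into the fewest small pieces, for six meanings of `small.'
We give a short proof of their theorem in which one construction serves all six.
Like them, we split the boundary greedily into intervals.
We then cut off each interval along a shortest path and slice what remains along vertical and horizontal lines.
The point is that the remaining polygons have total perimeter linear in the number of intervals, so an averaging argument counts the slices.
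No approximation factor or running time gets worse, and five of the six factors improve.
For pieces of bounded perimeter, the factor drops from $3728$ to $12.2$.
\end{abstract}

\section{Introduction}

A flat part that is too large for the machine meant to produce it has to be made in several pieces, and one would like to use few of them.
Abrahamsen and Rasmussen~\cite{AR} represent the part by a simple polygon $P$ with $n$ corners and ask for a partition of $P$ into connected polygonal pieces, whose corners may lie anywhere.
Every piece must be \emph{small}, which has one of six meanings:
\begin{itemize}
\item Aligned square: it fits in an axis-parallel unit square.
\item Rotated square: it fits in a unit square of some orientation.
\item Disk: it fits in a disk of radius $1$.
\item Straight diameter: any two of its points are within Euclidean distance $1$.
\item Geodesic diameter: any two of its points are joined inside it by a path of length at most $1$.
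\item Perimeter: its boundary has length at most $1$.
\end{itemize}

Let $\opt$ be the least possible number of pieces.
As $\opt$ is not bounded in terms of $n$, there are two tasks: to \emph{estimate} $\opt$, and to \emph{construct} a partition.
The main theorem of~\cite{AR} solves both up to a constant factor.
We give a simpler proof of it, in the following somewhat stronger form.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
Type & Factor in \cite{AR} & Factor $\alpha$ here & Estimation time\\
\hline\hline
Aligned square & $13$ & $13$ & $O(n)$\\ \hline
Rotated square & $21$ & $16.4$ & $O(n\log n)$\\ \hline
Disk & $20+\pi/2$ & $16.9$ & $O(n\log n)$\\ \hline
Straight diameter & $20+\pi/2$ & $16.9$ & $O(n\log n)$\\ \hline
Geodesic diameter & $72$ & $14$ & $O(n^2)$\\ \hline
Perimeter & $3728$ & $12.2$ & $O(n^2)$\\ \hline
\end{tabular}
\caption{The bounds of Theorem~\ref{thm:main}. Estimation and construction times agree with~\cite{AR}, except that for geodesic diameter both bounds in~\cite{AR} have $n^2\log n$ in place of $n^2$.}
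\label{tab:results}
\end{table}

\begin{theorem}\label{thm:main}
For each of the six types, with $\alpha$ as in Table~\ref{tab:results}, a number $x$ with $\opt\le x\le\alpha\cdot\opt$ can be computed within the listed estimation time, and a partition of $P$ into at most $x$ small pieces can be constructed in $O(n^2+\opt\log n)$ time.
\end{theorem}

The paper~\cite{AR} also contains an independent result on pieces of prescribed areas, which we do not revisit.

\subsection{Other related work}

The aligned square problem is NP-hard, as shown by Abrahamsen and Stade~\cite{AS}.
Aamand, Abrahamsen, Browne, Goswami, Kasthurirangan, Kleist, Mitchell, Polishchuk and Stade~\cite{PTAS} used local search to approximate it within $1+\varepsilon$ in time $(n/\varepsilon)^{\mathrm{poly}(1/\varepsilon)}$, even for polygons with holes.
For geodesic diameter, Browne and Kasthurirangan~\cite{BK} simplified the approach of~\cite{AR} and reached the factor $15$.
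They keep the boundary algorithm of~\cite{AR}, add a layer of pieces near the boundary, and cover the rest greedily with geodesic disks, in $\widetilde O(\opt^3n^2)$ time.
Each of these two algorithms treats one of the six types, and neither attains the running times of~\cite{AR}.

\subsection{Technical overview}

The construction has two steps.
\begin{enumerate}
\item In Section~\ref{sec:boundary}, we divide the boundary of $P$ greedily into $k<2\,\opt$ intervals and cut off each interval along the shortest path between its ends.
This step, including the bound on $k$, comes from~\cite{AR}; Rabanca and Vigan~\cite{RV} had earlier used the same greedy rule for geodesic disks.
In~\cite{AR} the shortest paths are used for two of the types, while we use them for all six.

\item In Section~\ref{sec:interior}, we treat the polygons that remain, which we call \emph{rooms}.
The shortest paths can be arbitrarily long spirals.
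Nevertheless, Euler's formula and a count of local extrema show that the rooms have total perimeter $O(k)$.
A polygon can be sliced into parts that fit in squares of a fixed size, using a number of cuts linear in its perimeter and area.
This settles four of the types.
For the other two, at most $2k$ more cuts make every part monotone in both coordinates, which bounds its perimeter.
\end{enumerate}

The second step is where the proof becomes simpler.
For four types, the proof in~\cite{AR} inflates the boundary pieces inside an overlay of convex hulls and then counts three kinds of interior pieces.
For the other two, it splits the exposed boundary into fragments, subdivides grid regions into pseudo-triangles, and regroups these across grid squares.
We need neither construction, nor the plane sweep that implements them.
We also do without farthest point Voronoi diagrams and without the linear-time algorithms for geodesic diameter and for triangulation.

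The tools we use are classical.
The slicing lemma adapts Hadwiger's averaging argument for covering a domain by squares~\cite{Had}.
Obtaining monotone polygons by removing cusps is familiar from triangulation~\cite{GJPT}.
Our use of Euler's formula parallels the count of `free intervals' in~\cite{AR}.
No lemma of~\cite{AR} is assumed below.

\section{Preliminaries}

We use the definitions of~\cite{AR}.
Pieces may be \emph{weakly simple} polygons, whose boundary curves can touch themselves.
They form a \emph{partition} of $P$ if arbitrarily small perturbations of these curves, in the Fr\'echet distance, turn them into interior-disjoint simple polygons with union $P$.
We work on a real RAM, where rounding and solving algebraic problems of constant size take constant time.

A corner is \emph{convex} or \emph{concave} if its interior angle is below or above $180^\circ$, respectively.
A \emph{chord} of a simple polygon is a segment that joins two boundary points through the interior; it splits the polygon into two simple polygons.
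The \emph{interval} $\partial P[a,b]$ is the counterclockwise boundary path from $a$ to $b$, and we count $a$ and $b$ among its corners.
Let $d(p,q)$ be the length of a shortest path from $p$ to $q$ in $P$.
We need three standard facts about simple polygons.
\begin{itemize}
\item[(F1)] Shortest paths are unique and bend only at concave corners, and a locally shortest path is shortest~\cite{LP}. In particular, one shortest path cannot leave another and then return to it.
\item[(F2)] The function $d(v,\cdot)$ is convex along every shortest path~\cite{PSR}. Hence the set $B(v)=\{q\in P: d(v,q)\le1\}$ contains the shortest path between any two of its points.
\item[(F3)] Suppose $P$ has been triangulated, which takes $O(n\log n)$ time~\cite{GJPT}. For any $v\in P$, one can then compute in $O(n)$ time the shortest path from $v$ to a given point, as well as a division of $\partial P$ into $O(n)$ segments on each of which $d(v,\cdot)$ is a constant plus the Euclidean distance to a fixed point~\cite{GHLST}.
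\end{itemize}

\section{Computing the boundary pieces}\label{sec:boundary}

Call an interval $I=\partial P[a,b]$ \emph{small} if the following holds.
\begin{itemize}
\item Squares, disk and straight diameter: the set $I$ satisfies the size constraint.
\item Geodesic diameter: $d(p,q)\le 1$ for all $p,q\in I$.
\item Perimeter: the length of $I$ plus $d(a,b)$ is at most $1$.
\end{itemize}
In the first two cases it suffices to check the corners of $I$, by convexity and by (F2).
A subinterval of a small interval is small; for perimeter this is the triangle inequality.
An interval that is a subpath of the boundary curve of a small piece in $P$ is also small.

Let $a_0$ be a corner of $P$.
For $i=1,2,\ldots$, let $I_i=\partial P[a_{i-1},a_i]$ be the longest small interval that starts at $a_{i-1}$ and does not run past $a_0$.
The process ends with $a_k=a_0$.

\begin{lemma}\label{lem:k}
We have $k\le 2\,\opt-1$.
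\end{lemma}

\begin{proof}
Take an optimal partition, and suppose first that its pieces are simple.
Walk once around $\partial P$ from $a_0$ and list the pieces along which we walk, so that consecutive entries differ.
Since the pieces have disjoint connected interiors, the list has no subsequence $Q,Q',Q,Q'$ with $Q\ne Q'$.
Now argue as for Davenport--Schinzel sequences~\cite{DS}.
If an entry has appeared before, the entry just before it cannot appear again.
So every entry is the first appearance of a piece or directly follows the last appearance of a piece.
Nothing follows the final entry, so there are at most $2\,\opt-1$ entries.
They divide $\partial P$ into small intervals, starting at $a_0$.

If the pieces are only weakly simple, apply this to perturbations tending to zero.
Each interval is then Fr\'echet-close to a subpath of the boundary of an optimal piece.
Along a subsequence, the intervals and these subpaths converge, and the limits again divide $\partial P$ into at most $2\,\opt-1$ small intervals.

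As subintervals of small intervals are small, induction shows that $a_i$ is at least as far along as the end of the $i$th interval of this division.
\end{proof}

\subsection{Finding the intervals}

\begin{lemma}\label{lem:time}
The number $k$ can be computed within the estimation time of Table~\ref{tab:results}, and the intervals can be listed in $O(k)$ further time.
\end{lemma}

\begin{proof}
Call $I_i$ \emph{trivial} if it stops before the end of the edge on which it starts.
The trivial intervals on one edge have equal length, so one division skips all of them.
At most $n$ intervals are nontrivial, and they have $O(n)$ corners in total.
To compute a nontrivial interval, say with $s$ corners, we find the first edge $e$ that cannot be included entirely, and then the point $a_i$ on $e$.
\begin{itemize}
\item \emph{Aligned square}, in $O(s)$ time.
Walk along $\partial P$ and maintain the bounding box, until one of its sides is about to exceed $1$.

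\item \emph{Rotated square, disk and straight diameter}, in $O(s\log s)$ time.
As in~\cite{AR}, find $e$ by doubling and binary search, with $O(\log s)$ tests on intervals with $O(s)$ corners.
Each test takes $O(s)$ time, because linear time suffices for the smallest enclosing disk~\cite{Meg}, the convex hull of a simple path~\cite{Mel}, and rotating calipers on that hull~\cite{Tou}.
The calipers yield the diameter.
They also divide the orientations of a square into $O(s)$ ranges, in each of which four fixed corners are extreme, so that fitting a square is a problem of constant size per range.

For rotated squares, we find in each range the last feasible point of $e$, if any, and keep the best.
For straight diameter, $a_i$ is the first point where $e$ leaves a unit disk centered at one of the earlier corners.
For disks, the feasible centers form the intersection of these unit disks, which is bounded by $O(s)$ arcs computable in $O(s\log s)$ time~\cite{Bro}.
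Then $a_i$ is the last point of $e$ within distance $1$ of one of the arcs.

\item \emph{Geodesic diameter and perimeter}, in $O(sn)$ time.
For geodesic diameter, apply (F3) to each corner in turn to check its distances to the earlier ones.
This finds $e$, and $a_i$ is the first point where $e$ leaves $B(v)$ for an earlier corner $v$, which (F3) gives in $O(n)$ time per corner.
For perimeter, apply (F3) to $a_{i-1}$ and walk along the resulting segments.
\end{itemize}
Summing over the nontrivial intervals gives $O(n)$, $O(n\log n)$ and $O(n^2)$, respectively.
\end{proof}

\subsection{Turning the intervals into pieces}

Let $\pi_i$ be the shortest path from $a_{i-1}$ to $a_i$.
The \emph{boundary piece} $Q_i$ is the weakly simple polygon bounded by $I_i$ and $\pi_i$.
If $k=1$, then $Q_1=P$ is small by the argument of Lemma~\ref{lem:pieces} below, and we are done.
So assume $k\ge2$.

The paths may touch $\partial P$ and each other.
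To handle this in the analysis, move every edge of $P$ outwards by a tiny $\varepsilon>0$, which gives a polygon $P^+$.
Cut across the collar $P^+\setminus P$ at every $a_i$, so that it falls into one strip $S_i$ along each $I_i$.
Extended by the cuts at its two ends, $\pi_i$ splits $P^+$ into two simple polygons.
Let $Q_i^+$ be the one containing $S_i$.
Then $Q_i^+=Q_i\cup S_i$ and $\partial Q_i^+\cap P=\pi_i$.

\begin{lemma}\label{lem:pieces}
The polygons $Q_i^+$ are pairwise interior-disjoint, and every $Q_i$ is small.
\end{lemma}

\begin{proof}
By (F1), a shortest path whose ends lie in the same one of the two polygons just described stays in that polygon.
So for $j\ne i$, the extended path $\pi_j$ avoids the interior of $Q_i^+$.
This interior therefore lies on one side of the extended $\pi_j$, namely the side containing $S_i$, which is not $Q_j^+$.

For perimeter, $Q_i$ is small by definition.
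For squares, disk and straight diameter, it suffices that $Q_i\subseteq\conv I_i$.
If this failed, $\conv Q_i$ would have a vertex $v\notin I_i$.
Near $v$, the piece $Q_i$ would be a wedge of angle below $180^\circ$ bounded by $\pi_i$, and we could shorten $\pi_i$ across the wedge.

For geodesic diameter, note that if $B(v)$ contains $I_i$, then by (F2) it contains $\pi_i$.
It then contains $Q_i$, since every point of $Q_i$ lies on a segment in $Q_i$ with ends on $I_i\cup\pi_i$.
Applied to all $v\in I_i$, this shows that $I_i\subseteq B(q)$ for every $q\in Q_i$.
Applied to $q$, it gives $Q_i\subseteq B(q)$.
Finally, shortest paths between points of $Q_i$ stay in $Q_i$, by the first sentence of the proof.
\end{proof}

\section{Computing the interior pieces}\label{sec:interior}

The paths $\pi_i$ consist of parts of $\partial P$ and of chords of $P$.
By Lemma~\ref{lem:pieces} the chords do not cross, so they cut $P$ into simple polygons.
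Those that are not part of a boundary piece are the \emph{rooms}.
Only nontrivial intervals give rise to chords, so the chords have at most $3n$ distinct endpoints.
Hence there are $O(n)$ chords, and the rooms have $O(n)$ corners in total.
Using (F3) and cutting along one chord at a time, we obtain all boundary pieces and rooms in $O(n^2+k)$ time.

For a simple polygon $R$, let $X(R)$ and $Y(R)$ be the sums of the lengths of the projections of its edges to the $x$- and $y$-axis.
Thus $L(R)=X(R)+Y(R)$ is its perimeter in the $\ell_1$-norm.
Order points by $x$-coordinate, breaking ties by $y$-coordinate.
A corner is \emph{$x$-extreme} if it comes before both of its neighbors or after both.
Define \emph{$y$-extreme} symmetrically.
A \emph{cusp} is a concave corner that is $x$- or $y$-extreme.
In every simple polygon,
\begin{equation}\label{eq:turn}
\#\{\text{convex $x$-extreme corners}\}=\#\{\text{concave $x$-extreme corners}\}+2,
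\end{equation}
and likewise for $y$.
Indeed, the tie-breaking amounts to a tiny shear after which no edge is vertical.
On a counterclockwise tour of the boundary, our heading turns by $360^\circ$ in total, so the net number of times it passes a vertical direction is two.
It passes one exactly at the $x$-extreme corners, forwards at the convex ones and backwards at the concave ones.

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:rooms}
There are at most $k$ rooms, and they have at most $2k$ cusps in total.
If every $\pi_i$ has width and height at most $w$, then $\sum_R L(R)\le 8wk$, where $R$ ranges over the rooms.
\end{lemma}

\begin{proof}
A path in $P$ that leaves a room $R$ across a chord can only come back across the same chord, and by (F1) a shortest path does not do so.
Hence $\pi_i\cap R$ is connected.
It lies on $\partial R$, and we call it a \emph{wall} of $R$ if it has positive length.
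Just outside $R$ lies either a strip or, across a chord, a boundary piece.
So $R$ is surrounded by the interior-disjoint polygons $Q_i^+$, and its walls cover $\partial R$ without overlap.
A wall cannot pass through a convex corner of $R$, since it could be shortened there.
Thus, if $R$ has $c_R$ walls, it has at most $c_R$ convex corners.
In particular, $c_R\ge3$.

Let $r$ be the number of rooms.
Form a bipartite graph with the polygons $Q_i^+$ in one class, and the rooms and the exterior of $P^+$ in the other.
Join two regions from different classes if they share a boundary segment.
The regions have disjoint connected interiors, so the graph is planar.
It is simple and has $k+r+1\ge3$ vertices and $k+\sum_R c_R$ edges.
Euler's formula gives $k+\sum_R c_R\le 2(k+r+1)-4$, that is,
\begin{equation}\label{eq:euler}
\sum_R(c_R-2)\le k-2.
\end{equation}
Every term is at least $1$, so $r\le k$.

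By~\eqref{eq:turn}, a room $R$ has at most $c_R-2$ concave $x$-extreme corners, and the same holds for $y$.
With~\eqref{eq:euler}, this bounds the number of cusps.
Now split the walls of $R$ at the concave $x$-extreme corners.
This divides $\partial R$ into at most $2c_R-2$ paths, none of which passes through an $x$-extreme corner.
Each path is therefore $x$-monotone and contributes at most $w$ to $X(R)$.
So $X(R)\le(2c_R-2)w\le4(c_R-2)w$.
The same bound holds for $Y(R)$, and we sum using~\eqref{eq:euler}.
\end{proof}

\begin{lemma}\label{lem:slice}
Let $R$ be a simple polygon with $m$ corners, and let $\gamma>0$.
By repeatedly cutting along chords, we can divide $R$ into
\[
N\le 1+\frac{L(R)}{2\gamma}+\frac{\area R}{\gamma^2}
\]
simple polygons, each with $O(m)$ corners and contained in an axis-parallel square of side $\gamma$.
This takes $O((m+N)\log m)$ time.
\end{lemma}

\begin{proof}
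Scale so that $\gamma=1$.
Cut $R$ along all chords on the vertical lines $x\in t+\mathbb Z$.
Let $h$ be the number of these chords and $\ell$ their total length.
For uniformly random $t\in[0,1)$, the lines cross $\partial R$ on average $X(R)$ times, so $h$ has mean $X(R)/2$, while $\ell$ has mean $\area R$.
Fix $t$ such that the lines avoid all corners and
\[
h+\ell\le X(R)/2+\area R.
\]
We get $1+h$ polygons $T$ of width at most $1$, with $\sum_T Y(T)=Y(R)+2\ell$.
In the same way, each $T$ can be cut into parts of height at most $1$ by at most $Y(T)/2$ horizontal chords.
So $N\le 1+h+Y(R)/2+\ell$, which gives the bound.

It remains to find $t$ and the chords.
Each point $(x,y)$ where a line crosses an edge contributes $1/2\pm y$ to $h+\ell$, with the plus sign if $R$ lies below the edge.
The contribution of an edge is thus an arithmetic series.
As a function of $t$, it is piecewise linear, with breakpoints only at the fractional parts of the $x$-coordinates of the two ends of the edge.
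Sorting all breakpoints yields $h+\ell$ as a function of $t$ in $O(m\log m)$ time.
The breakpoints divide $[0,1)$ into ranges, and the mean of $h+\ell$ is a weighted mean of its values at their midpoints, so the best midpoint will do.
We obtain the chords by sorting the at most $m$ crossings on each line and pairing them off.

Each $T$ has at most $2m$ corners, since an edge of $R$ supplies at most one of its edges and no two chords meet.
Together these polygons have $m+4h$ corners.
Applying the same procedure to each of them, without the term $\pm y$, therefore stays within the claimed time.
\end{proof}

We apply Lemma~\ref{lem:slice} to every room, with $\gamma$ from Table~\ref{tab:par}.
In that table, $w$ bounds the width and height of a small piece, and $A$ bounds its area; the last three values of $A$ come from the isodiametric and isoperimetric inequalities.
Our estimate is
\[
x=\beta k+\frac{\area P}{\gamma^2}.
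\]
By Lemma~\ref{lem:time}, it can be computed in the stated time.
Lemma~\ref{lem:k} and $\area P\le A\cdot\opt$ give $x\le(2\beta+A/\gamma^2)\,\opt\le\alpha\cdot\opt$.
It remains to construct a partition into at most $x$ small pieces, which also proves $\opt\le x$.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|c|l|}
\hline
Type & $w$ & $A$ & $\gamma$ & $\beta$ & $2\beta+A/\gamma^2$\\
\hline\hline
Aligned square & $1$ & $1$ & $1$ & $6$ & $13$\\ \hline
Rotated square & $\sqrt2$ & $1$ & $1$ & $2+4\sqrt2$ & $5+8\sqrt2<16.4$\\ \hline
Disk & $2$ & $\pi$ & $\sqrt2$ & $2+4\sqrt2$ & $4+8\sqrt2+\pi/2<16.9$\\ \hline
Straight diameter & $1$ & $\pi/4$ & $1/\sqrt2$ & $2+4\sqrt2$ & $4+8\sqrt2+\pi/2<16.9$\\ \hline
Geodesic diameter & $1$ & $\pi/4$ & $1/2$ & $4+\sqrt2$ & $8+2\sqrt2+\pi<14$\\ \hline
Perimeter & $1/2$ & $1/(4\pi)$ & $1/4$ & $4+\sqrt2$ & $8+2\sqrt2+4/\pi<12.2$\\ \hline
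\end{tabular}
\caption{The parameters and the factors they give.}
\label{tab:par}
\end{table}

\subsection{Square, disk and straight diameter partitions}

\begin{proof}[Proof of Theorem~\ref{thm:main} for the first four types]
A square of side $\gamma$ is small, so all parts of the sliced rooms are small.
We take them as the interior pieces.
Including the $k$ boundary pieces, Lemmas~\ref{lem:rooms} and~\ref{lem:slice} bound the number of pieces by
\[
k+k+\frac{8wk}{2\gamma}+\frac{\area P}{\gamma^2}=x.
\]
The rooms have $O(n)$ corners in total, so slicing takes $O((n+x)\log n)$ time, and the whole construction takes $O(n^2+\opt\log n)$ time.

The pieces form a partition in the required sense.
Indeed, the $Q_i^+$ and the interior pieces are interior-disjoint simple polygons with union $P^+$.
Send each corner of $P^+$ to the corresponding corner of $P$ and extend affinely over a triangulation.
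For small $\varepsilon$ this is a homeomorphism from $P^+$ to $P$, and it tends to the identity as $\varepsilon\to0$.
The images of our simple polygons are the required perturbation.
\end{proof}

\subsection{Geodesic diameter and perimeter partitions}

\begin{proof}[Proof of Theorem~\ref{thm:main} for the last two types]
After slicing the rooms, we repeat the following as long as some part has a cusp: cut that part along the chord that bisects the angle at the cusp.

Cutting along a chord never increases the number of cusps.
At either end of the chord, at most one of the two new angles is concave.
If that one is a cusp, then so was the old corner, whose exterior wedge lies inside the new exterior wedge.
A bisecting cut removes a cusp, as it leaves two convex angles there.
So by Lemma~\ref{lem:rooms} we make at most $2k$ such cuts.
Their number is also $O(n)$, since the rooms have $O(n)$ corners.
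Each is found by scanning the $O(n)$ edges of a part, so the time remains $O(n^2+\opt\log n)$.
The result is a partition for the same reason as before.

By~\eqref{eq:turn}, a part $T$ without cusps has exactly two $x$-extreme corners, so $X(T)\le2\gamma$.
Likewise $Y(T)\le2\gamma$, and the perimeter of $T$ is at most $4\gamma$.
For perimeter partitions this is $1$.
For geodesic diameter partitions it is $2$, which suffices because the geodesic diameter of a simple polygon is at most half its perimeter.
To see this, prolong a shortest path straight ahead at both ends until it reaches the boundary.
By (F1) it is still shortest, so it is no longer than either boundary path between its ends.

Finally, for these two types every $\pi_i$ has length at most $w=2\gamma$; for perimeter, recall that $\pi_i$ is no longer than $I_i$.
Rooms lie on only one side of $\pi_i$, so $\sum_R L(R)\le\sqrt2\,wk$.
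Hence the number of pieces is at most
\[
k+k+\frac{\sqrt2\,wk}{2\gamma}+\frac{\area P}{\gamma^2}+2k=x.\qedhere
\]
\end{proof}

\section{Open questions}

Most of the remaining case distinctions serve to locate $a_i$ exactly on its edge in Lemma~\ref{lem:time}.
Can the same factors be reached by an algorithm that only tests whether given intervals are small?

The absence of holes was used in the bound on $k$ and whenever we relied on the uniqueness of shortest paths.
Holes are no obstacle for aligned squares~\cite{PTAS}, and it would be interesting to know whether a slicing argument can handle them for all six types.

\end{document}
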